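\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof that every countable group\\ embeds in a group of type $FP_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Leary's theorem that every countable group
embeds in a group of type $FP_2$. For any finitely generated group $G$,
two explicit HNN extensions turn $\bigl((G*G)\times(G*G)\bigr)\rtimes\Z/4$
into a group of type $FP_2$. The embedding follows from Britton's lemma,
and the finiteness property from a three-line calculation.
\end{abstract}

\section{Introduction}

A group $H$ is of \emph{type $FP_2$}, or \emph{almost finitely presented},
if its augmentation ideal is finitely presented as a $\Z H$-module.

\begin{theorem}[Leary {\cite[Theorem 1.1]{Leary}}]\label{thm:leary}
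Every countable group embeds in a group of type $FP_2$.
\end{theorem}

\paragraph{Previous work.}
Leary's proof encodes arbitrary sets of integers in the generalized
Bestvina--Brady groups of \cite{LearyFP}, whose finiteness properties rest
on Morse theory on CAT(0) cube complexes \cite{BB}. It then follows
Valiev's proof of the Higman embedding theorem, through benign subgroups,
a G\"odel numbering and Higman's rope trick. Leary asked
\cite[Section 3]{Leary} for a more direct proof, not modelled on a proof of
Higman's theorem and not relying on \cite{BB,LearyFP}. In July 2026,
Fournier-Facio and Zaremsky \cite{FFZ} knew of no simpler proof, even with
rational coefficients.

In September 2026, Bartholdi and Mikhailov \cite{BM} proved that every
countable group embeds in a group of type $FP_n$, for each $n$. Their case
$n=2$ is independent of Leary's construction, and is the simplest previous
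proof of Theorem~\ref{thm:leary} that I know. It links $23$ copies of a
group by $15$ diagonal relations obtained from the Fano plane, and shows
that the copies embed by using the developability of non-positively curved
complexes of groups. The result is then placed in a group that is universal
for presentations recursive in an oracle, and an ascending HNN extension
finishes the proof. In related work, OpenAI \cite{OAI} embedded every
finitely presented group in a group of type $F_\infty$, using diagonal
relations indexed by idempotents in algebras over $\mathbb F_2$ and
$\mathbb F_3$. An appendix to \cite{BM} combines the two methods to embed
every countable group in a group of type $FP_\infty$.

\paragraph{What is new.}
We deduce Theorem~\ref{thm:leary} from one small presentation.
Write $a^b=b^{-1}ab$. Let $F$ be the free group on a finite set $X$, and let
$s,t,u$ be new letters. For $w\in F$ put $w_i=s^{-i}ws^i$, so that $w_0=w$.
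Let $P$ be the group with generators $X\cup\{s,t,u\}$ and the following
finitely many relations, where $x$ and $y$ range over $X$:
\begin{align}
& s^4=1,\qquad [x_0,y_1]=1; \label{R1}\\
& t \text{ commutes with } x_1x_2 \text{ and with } x_3x_0; \label{R2}\\
& u \text{ commutes with } (x_0x_1)^t \text{ and with } (x_2x_3)^t; \label{R3}\\
& (x_0x_1)^u=x_1,\qquad (x_2x_3)^u=x_2x_3. \label{R4}
\end{align}
Since $s^4=1$, subscripts are read modulo $4$.

\begin{theorem}\label{thm:new}
Let $N$ be any normal subgroup of $F$, and let $M$ be the normal closure of
its image in $P$. Then
\begin{enumerate}
\item[\textup{(a)}] $M=[M,M]$;
\item[\textup{(b)}] the natural map $F/N\to P/M$ is injective.
\end{enumerate}
\end{theorem}

Part (a) implies at once that $P/M$ is of type $FP_2$. The proof needs no
curvature, Morse theory, benign subgroups, computability or universal
groups, and it uses no result from the papers above.

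\paragraph{Credit for ideas.}
Playing commuting copies of a group against their diagonal goes back to the
mitoses of Baumslag, Dyer and Heller \cite{BDH}. Using finitely many such
relations to force a finiteness property is central to \cite{BM,OAI}.
Our letter $u$ acts in two different ways on two elements that are forced
to agree, as does the stable letter in Higman's rope trick
\cite[IV.7.6]{LS}. The contribution here is the configuration
\eqref{R1}--\eqref{R4}, for which both the cancellation and the embedding
can be checked in a few lines.

\paragraph{What is assumed.}
Apart from reduced words in free products and elementary covering space
theory, we use two textbook facts \cite[IV.2]{LS}.
\begin{description}
\item[HNN embedding.] If $\theta\colon A\to A'$ is an isomorphism between
subgroups of a group $B$, then $B$ embeds in the HNN extension
$\langle B,t\mid a^t=\theta(a)\ (a\in A)\rangle$. It suffices to impose
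these relations on a generating set of $A$.
\item[Britton's lemma (special case).] Let $T\le B$. In
$\langle B,t\mid a^t=a\ (a\in T)\rangle$, a product
$b_0t^{\pm1}b_1\cdots t^{\pm1}b_n$ with $n\ge1$, all $b_i\in B$, and
$b_1,\dots,b_{n-1}\notin T$ is nontrivial.
\end{description}

\section{The proofs}

\begin{proof}[Proof of Theorem~\ref{thm:new}\textup{(a)}]
Conjugating \eqref{R1} by powers of $s$ gives $[x_i,y_{i+1}]=1$ for all $i$
and all $x,y\in X$. Hence $w\mapsto w_iw_{i+1}$ is a homomorphism
$F\to P$. Each relation in \eqref{R2}--\eqref{R4} therefore says that two
homomorphisms $F\to P$ agree on $X$, and so it remains true with $x$
replaced by any $w\in F$.

Now let $w\in N$, and compute in $P/[M,M]$. The elements $w_0,w_1,w_2,w_3$
lie in the abelian group $M/[M,M]$, so we may put
\[
m=(w_0w_1)(w_2w_3)=(w_1w_2)(w_3w_0).
\]
The second expression and \eqref{R2} give $m^t=m$. The first expression and
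\eqref{R3} show that $u$ commutes with $m^t$, that is, with $m$. So by
\eqref{R4},
\[
w_0w_1w_2w_3=m=m^u=w_1w_2w_3 .
\]
Thus $w=w_0$ is trivial in $P/[M,M]$. Since these elements $w$ normally
generate $M$, we have $M=[M,M]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:new}\textup{(b)}]
Let $G=F/N$. The group $P/M$ is obtained from $G=\langle X\mid N\rangle$ by
adjoining $s,t,u$ subject to \eqref{R1}--\eqref{R4}. We adjoin them one at a
time, and check that each group embeds in the next.

\medskip\noindent\emph{Adjoining $s$.}
We have $G*\langle s\mid s^4\rangle=(G_0*G_1*G_2*G_3)\rtimes\Z/4$, where
$G_i=\{g_i: g\in G\}$ and $g_i=s^{-i}gs^i$. The commutators in \eqref{R1}
and their conjugates say exactly that each odd-numbered copy commutes with
each even-numbered copy. So imposing \eqref{R1} gives
\[
B=\bigl((G_1*G_3)\times(G_0*G_2)\bigr)\rtimes\Z/4 ,
\]
which contains $G=G_0$. Define three homomorphisms
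$\tau,\alpha,\beta\colon G_1*G_3\to G_0*G_2$ as follows, and let
$T,U,V\le B$ be their graphs:
\[
\begin{array}{lll}
\tau(g_1)=g_2, & \tau(g_3)=g_0, &\qquad T=\langle g_1g_2,\ g_3g_0 : g\in G\rangle;\\[2pt]
\alpha(g_1)=g_0, & \alpha(g_3)=g_2, &\qquad U=\langle g_0g_1,\ g_2g_3 : g\in G\rangle;\\[2pt]
\beta(g_1)=1, & \beta(g_3)=g_2, &\qquad V=\langle g_1,\ g_2g_3 : g\in G\rangle.
\end{array}
\]
We claim that
\begin{equation}\label{eq:meet}
T\cap U=T\cap V=1 .
\end{equation}
Let $q\in G_1*G_3$. If $q\neq1$, the reduced words $\tau(q)$ and $\alpha(q)$
begin in different free factors, so they are different. This gives
$T\cap U=1$. Next suppose that $\tau(q)=\beta(q)$. Then $\tau(q)\in G_2$,
and $\tau$ is an isomorphism taking $G_1$ onto $G_2$, so $q\in G_1$. Hence
$\tau(q)=\beta(q)=1$ and $q=1$. This gives $T\cap V=1$.

\medskip\noindent\emph{Adjoining $t$.}
The elements $x_1x_2$ and $x_3x_0$ with $x\in X$ generate $T$, so imposing
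\eqref{R2} gives the HNN extension
\[
E=\langle B,t\mid a^t=a\ (a\in T)\rangle ,
\]
which contains $B$. By \eqref{eq:meet} and Britton's lemma, a nonempty
product of nontrivial elements taken alternately from $U$ and from
$U^t=t^{-1}Ut$ is nontrivial. The same holds for $V$ and $U^t$. Thus, in $E$,
\[
\langle U,U^t\rangle=U*U^t
\qquad\text{and}\qquad
\langle V,U^t\rangle=V*U^t .
\]

\noindent\emph{Adjoining $u$.}
The isomorphism $U\to V$ given by $q\,\alpha(q)\mapsto q\,\beta(q)$ sends
$g_0g_1$ to $g_1$ and fixes $g_2g_3$. Together with the identity on $U^t$,
it defines an isomorphism $\theta\colon U*U^t\to V*U^t$ between subgroups
of $E$. Relations \eqref{R3} and \eqref{R4} say exactly that
$a^u=\theta(a)$ for $a$ in a generating set of $U*U^t$. So $P/M$ is an HNN
extension of $E$, and $G\le B\le E\le P/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leary}]
The two remaining steps are standard, and we include them for completeness.

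First, a countable group $C=\{c_1,c_2,\dots\}$ embeds in a finitely generated
group \cite{HNN}. Indeed, let $\langle a,b\rangle$ be free of rank two. In
$C*\langle a,b\rangle$ the elements $b^{a^n}$ $(n\ge1)$ are a free basis of
the subgroup that they generate. So are the elements $c_nb^{a^n}$, as one
sees by killing $C$. The HNN extension conjugating the first basis to the
second contains $C$, and it is generated by $a$, $b$ and the stable letter.
Write this group as $F/N$. By Theorem~\ref{thm:new}(b), it embeds in $H=P/M$.

Second, let $K$ be the covering space, corresponding to $M$, of the finite
presentation $2$-complex of $P$. It is connected, and $H_1(K)=M/[M,M]=0$ by
Theorem~\ref{thm:new}(a). So its augmented cellular chain complex
\[
(\Z H)^r\longrightarrow(\Z H)^{|X|+3}\longrightarrow\Z H\longrightarrow\Z
\longrightarrow0
\]
is exact, where $r$ is the number of defining relations of $P$. The
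augmentation ideal of $H$ is therefore isomorphic to the cokernel of the
first map, and $H$ is of type $FP_2$.
\end{proof}

\section{Remarks}

\begin{enumerate}
\item \emph{Why it works.} The products $(g_0g_1)(g_2g_3)\in U$ and
$(g_1g_2)(g_3g_0)\in T$ consist of the same four letters in different
orders. In $B$ the order matters enough that $T\cap U=1$, so $u$ can be
prescribed independently on $U$ and $U^t$. For relators modulo $[M,M]$ the
order does not matter, and comparing the two prescriptions kills the
relator.

\item \emph{One presentation suffices.} The group $P$ has $|X|+3$ generators
and $|X|^2+6|X|+1$ relations, and does not depend on $N$. Every countable
group embeds in a $2$-generator group \cite{HNN}. So every countable group
embeds in a quotient, by a perfect normal subgroup, of one explicit group
with $5$ generators and $17$ relations.

\item \emph{No exotic group is needed as input.} There are uncountably many
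isomorphism types of $2$-generator groups \cite{Neumann}, and a countable
group contains only countably many of them. So the proof above also shows
that there are uncountably many groups of type $FP_2$, and hence that some
are not finitely presented. These facts were first proved in \cite{LearyFP}
and \cite{BB} respectively.

\item \emph{Scope.} Theorem~\ref{thm:leary} is proved here in full, with
integer coefficients. We do not reprove the supplementary statements on
cohomological dimension and torsion in the closing remarks of \cite{Leary},
or the higher finiteness results of \cite{BM,OAI}.
\end{enumerate}

\end{document}
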